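\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NE}{\operatorname{ne}}
\newcommand{\SW}{\operatorname{sw}}
\newcommand{\m}{\blacksquare}

\title{Two Musketeers Suffice:\\ Input-Sensitive Universal Reconfiguration of Pivoting Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akitaya et al.\ showed that five extra modules (``musketeers'') allow any facet-connected configuration of $n$ pivoting squares to be reconfigured into any other with $O(n^2)$ monkey moves. We show that two suitably placed musketeers suffice. We also reduce the number of moves to $O(nD)$ when each configuration fits in a $D\times D$ square. This is worst-case optimal in terms of $n$ and $D$, and it is $O(n^{3/2})$ for dense shapes. If the musketeers must start outside the robot, we obtain the same number of moves with five of them, and we prove that no algorithm can manage with four.
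\end{abstract}

\section{Introduction}

A robot made of identical squares that roll around one another ought to be able to assume any shape. Yet it can be completely stuck: each module either lacks the room to turn or is needed to hold the others together. How much help does such a robot need, and how quickly can it change shape once help arrives?

\paragraph{Pivoting.}
Sung et al.~\cite{sung} reconfigure pivoting squares when certain local patterns are absent. For general shapes, deciding reconfigurability is PSPACE-hard~\cite{char}. The work closest to ours is by Akitaya et al.~\cite{musk}, who obtain universal reconfiguration in $O(n^2)$ monkey moves by adding five \emph{musketeers}. These modules belong to neither shape, and the algorithm may choose where to place them. They also give an example on which their bridging strategy needs all five. To our knowledge, no smaller number was known to suffice. Extra modules, called \emph{seeds}, play a similar role in a different rotation model~\cite{seeds,allforone}.

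\paragraph{Number of moves.}
Quadratically many moves are needed to turn a horizontal strip into a vertical one, but compact shapes may need far fewer. For \emph{sliding} squares, $O(nD)$ moves suffice when the bounding boxes have side at most $D$~\cite{compact}, and there are input-sensitive algorithms for sliding cubes~\cite{cubes1,cubes2}. They rely on moves through gaps that are too narrow for a pivot.

\paragraph{Our results.}
Our main result, Theorem~\ref{thm:main}, improves both bounds of~\cite{musk}: \emph{two musketeers and $O(nD)$ monkey moves suffice}. Here $\sqrt n\le D\le n$.

The algorithm of~\cite{musk} places its musketeers on the outside of the robot. Ours may have to start, and end, in cells that cannot be reached from outside. This is unavoidable: we show in Section~\ref{sec:lower} that four musketeers placed outside do not suffice for any algorithm. Five do, again with $O(nD)$ moves. Section~\ref{sec:lower} also shows that $\Omega(nD)$ moves can be necessary. Rigid configurations exist, so at least one musketeer is needed under any placement rule. We do not settle whether one is enough.

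Section~\ref{sec:alg} presents the algorithm. From~\cite{musk} we borrow the right-hand-rule traversal, the use of a strip for storage, and the idea of locating a bridge by sliding a $3\times3$ square around a two-colored configuration. Working in an end piece of the robot goes back to~\cite{pushing}, and gathering $\Theta(D)$ modules before compacting is an idea of~\cite{compact}. All proofs are given in full.

\section{Models and definitions}

\subsection{Pivot moves}

We name grid cells by their centers in $\mathbb Z^2$, so grid \emph{vertices} have half-integer coordinates. Cells are \emph{adjacent}, or \emph{neighbors}, if they share a side. A \emph{configuration} is a finite connected set of cells, called \emph{modules}. A vertex is \emph{marked} by a set of modules if it is a corner of one of them, and \emph{free} otherwise.

Consider a moving module, and let $B$ be the set of the other modules, which must be connected. In a \emph{quarter-turn} the module crosses a side of its cell by rotating $90^\circ$ about one endpoint of that side. That endpoint must be marked by $B$. The other endpoint must be free, because the rotation sweeps the four cells around it. A \emph{monkey move} (Set~3 in~\cite{musk}) consists of one or two quarter-turns, starting and ending adjacent to $B$. Every quarter-turn starts or ends adjacent to $B$, so longer such sequences split into monkey moves. Moves are reversible.

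\subsection{Reconfiguration problem}

Modules are indistinguishable, and shapes are considered up to translation. Let $C$ and $C'$ be configurations of $n$ modules. To reconfigure $C$ into $C'$ \emph{with $k$ musketeers}, we add $k$ modules to each and transform one enlarged configuration into the other. All musketeers are present before the first move. They are \emph{external} if they form a horizontal strip attached to the West of a leftmost module.

\section{Lower bounds}\label{sec:lower}

\begin{proposition}\label{prop:four}
Add at most four modules to the configuration $C$ below, anywhere outside its bounding box. Then no module of $C$ can ever move.
\end{proposition}
\[
\begin{array}{r|ccccccccccc}
 &-5&-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
1 &\cdot&\m&\m&\m&\cdot&\cdot&\cdot&\m&\m&\m&\cdot\\
0 &\m&\m&\cdot&\m&\m&\cdot&\m&\m&\cdot&\m&\m\\
-1&\m&\cdot&\m&\cdot&\m&\cdot&\m&\cdot&\m&\cdot&\m\\
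-2&\m&\cdot&\m&\m&\m&\cdot&\m&\m&\m&\cdot&\m\\
-3&\m&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\m\\
-4&\m&\m&\m&\m&\m&\m&\m&\m&\m&\m&\m
\end{array}
\]

\begin{proof}
Let $T=\{(-1,1),(0,1),(1,1)\}$. While $C$ is static, the musketeers are confined to the \emph{outer} cells: $T$, $(\pm5,1)$, and the cells outside the bounding box. They never fill $T$, since the last of its cells to be entered would have no free corner.

Let $x$ be the first module of $C$ to move. It needs a corner that no other module marks. Up to symmetry, $x$ is therefore one of
\[(-3,-2),\ (-1,-2),\ (-1,0),\ (-2,1),\ (-4,1),\ (-5,0),\ (-5,-4),\]
each of which has exactly one such corner. Since $C$ is a path, $C-x$ has two components. They must be joined by a path of at most four outer cells not incident to that corner. For the first four choices, the smaller component has no such cell as a neighbor. For the other three, the only possible ends at $L_1$ distance at most three are $(-1,1)$ and $(1,1)$. The path would then be $T$.
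\end{proof}

The proof applies equally to musketeers placed on the outer shell of~\cite{musk}, since they start in outer cells other than $(0,1)$.

\begin{proposition}\label{prop:moves}
For $D\le n\le D^2/8$, there are two configurations of $n$ modules, each fitting in a $D\times D$ square, whose reconfiguration with $O(1)$ musketeers takes $\Omega(nD)$ moves.
\end{proposition}

\begin{proof}
Form $C$ by filling consecutive rows of length $D$, and let $C'$ be its transpose. Any translate of $C'$ occupies at most $D/4$ consecutive columns, and $\Omega(n)$ modules of $C$ are at distance at least $D/8$ from them. A move displaces one module by at most two.
\end{proof}

\section{Universal reconfiguration with two musketeers}\label{sec:alg}

\subsection{Preliminaries: puts, takes and ears}

For a configuration $B$, let $\Gamma(B)$ be the connected plane graph formed by the marked vertices and all unit segments between them. A free vertex is \emph{open} if it lies in the unbounded face. Equivalently, it is joined to infinity by a sequence of free vertices in which consecutive ones are corners of a common cell. An empty cell is \emph{hidden} if it has no open corner, that is, if it lies in a bounded face. Open vertices stay open when we delete modules or fill a hidden cell.

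We divide the robot into a connected \emph{body} $B$ and some \emph{spares}. A \emph{put} uses a spare to fill an empty cell that is adjacent to $B$ and has an open corner. A \emph{take} is the reverse of a put. A module is \emph{loose} if it can be taken.

\begin{lemma}\label{lem:travel}
If there are $O(1)$ spares, stored in a horizontal strip attached to the West of a leftmost module, then a put or take can be carried out in $O(|B|)$ moves.
\end{lemma}

\begin{proof}
Follow the boundary of the unbounded face of $\Gamma(B)$ at a small distance. This closed route crosses exactly the unit segments joining a marked vertex to an open one, and each crossing is a legal quarter-turn. It has length $O(|B|)$ and visits every cell that is adjacent to $B$ and has an open corner.

Consider a put at $x$. If $x$ is not left of the bounding box of $B$, then the strip marks no free corner of $x$ and cuts no open vertex off from infinity. So its tip can follow the route around the other modules to $x$. Otherwise we first transfer the strip, one module at a time, to the East of a rightmost module. Two such transfers also let us change the leftmost module that carries the strip. Takes follow by reversal.
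\end{proof}

Order cells coordinatewise. The \emph{shadow} of a set consists of all cells greater than or equal to one of its cells. A module is \emph{extreme} if no module is strictly larger in both coordinates. A \emph{bend} is a module $p$ with West and South neighbors such that $p+(-1,-1)$ is empty. If $|B|\ge2$, a maximal module that is not a bend is loose.

\begin{definition}\label{def:ear}
Let $u,p_1,\dots,p_\ell$ be a path of modules with East and South steps, of which the first two go East and the last goes South. Suppose that $u$ has a South neighbor, that $p_1,\dots,p_{\ell-1}$ have degree two, and that the shadow of $P=\{p_1,\dots,p_\ell\}$ contains no other module.
\begin{itemize}
\item $P$ is a \emph{hook} if $p_\ell$ is a leaf and $p_\ell+(1,-1)$ is a module.
\item $P$ is an \emph{ear} if $p_\ell$ has degree two and a South neighbor $v$, and $v$ has a West neighbor. We also require that the modules above $u$ in its column form a possibly empty run starting next to $u$, and likewise the modules to the right of $v$ in its row.
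\end{itemize}
\end{definition}

All modules of $P$ are extreme. We usually set $u=(0,0)$, so that the first two rows of $P$ are
\[(1,0),\dots,(a,0)\qquad\text{and}\qquad(a,-1),\dots,(b,-1),\qquad 2\le a\le b.\]

\begin{lemma}\label{lem:ear}
If every maximal module of $B$ is a bend, then $B$ has a loose extreme leaf or, possibly after exchanging the axes, a hook or an ear.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_r$ be the maximal modules from left to right, and let $q_i$ be the cell in the column of $m_i$ and the row of $m_{i+1}$. Walk South from $m_i$, staying in rows above $q_i$ if $i<r$. The modules met have no East neighbor. Stop at the first one after $m_i$ that has a West neighbor or is a leaf, and call it the \emph{lower end} of $m_i$. Define \emph{left ends} symmetrically. Thus $m_1$ has a left end and $m_r$ has a lower end.

If neither walk towards $q_i$ stops, then $q_i$ is a module. In that case make it the lower end of $m_i$ if it has a West neighbor, and the left end of $m_{i+1}$ if it has a South neighbor. If it has neither, its degree is two.

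Choose the least $j$ such that $m_j$ has a lower end, and the greatest $i\le j$ such that $m_i$ has a left end. The walks form a path between these ends through $m_i,\dots,m_j$, whose interior modules have degree two. The only other modules in its shadow are the runs leading from an end $q_{i-1}$ or $q_j$ to $m_{i-1}$ or $m_{j+1}$. An end that is not a leaf is at least two steps from its bend. So if neither end is a leaf, we have an ear.

Otherwise, by symmetry, let the lower end $p$ be a leaf. If $p+(1,-1)$ is empty, then $p$ can be taken using its South-East corner. If not, then $B$ is larger than the path, so the left end is not a leaf, and we have a hook.
\end{proof}

\subsection{Algorithm overview}

An ear is a detour. If something else holds the robot together, we can remove its first row and extend its second row to the South neighbor of $u$, saving one module.

We first show that two musketeers, placed in or next to a narrow gap, release five spares. With five spares we can always gain another. After gaining $\Theta(D)$ modules we build a frame around the body. The frame supplies connectivity from then on and keeps all routes short. Shrinking it leads to a canonical shape.

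\subsection{Algorithm details}

\subsubsection{Placing the two musketeers}

\begin{lemma}\label{lem:hidden}
Suppose that $|B|\ge2$ and no module of $B$ is loose. Then there is a hidden cell $h$ adjacent to $B$ for which one of the following holds.
\begin{enumerate}
\item[(i)] Three modules can be taken from $B+h$.
\item[(ii)] Starting from $B+h$, we can make one put and then $\ell\ge4$ takes. If $\ell=4$, there is also a hidden cell $h'$ adjacent to $B$ such that two modules can be taken from $B+h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choosing an end piece.}
Consider a module $z$ and a simple closed curve $\gamma$ that meets the square $z$ in one arc, otherwise runs in the unbounded face of $\Gamma(B)$, and encloses some other module. Such pairs exist: take $z$ leftmost and go around all of $B$. Choose one that minimizes the size of the set $K$ consisting of $z$ and the enclosed modules.

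The set $K$ is connected and is attached to the rest of $B$ only at $z$. Inside $\gamma$, the graphs $\Gamma(K)$ and $\Gamma(B)$ coincide. All bounded faces of $\Gamma(K)$ other than $z$ lie inside $\gamma$. Every point of its unbounded face inside $\gamma$ can be joined to the arc $\gamma\setminus z$. Hence these points form a connected part of the unbounded face of $\Gamma(B)$. The same holds after deleting a module other than $z$, so no module other than $z$ is loose in $K$.

If $K$ lay in the row and column of $z$, the tip of one of its arms would be loose. So after a reflection $z$ is not extreme in $K$. Lemma~\ref{lem:ear} then gives a hook or ear $P$ of $K$ with $z\notin P$. Write $\NE(p)$ and $\SW(p)$ for the North-East and South-West corners of $p$. For $p\in P$, the cell $p+(1,1)$ lies in the unbounded face of $\Gamma(B)$, so $\NE(p)$ is open as soon as it is free.

\emph{Hooks.}
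Let $h=p_\ell+(0,-1)$. A path in $K$ from $p_\ell$ to $p_\ell+(1,-1)$, closed up through their common corner, separates $h$ from $p_\ell+(1,0)$. So $h$ is hidden. In $B+h$, the path $P$ lies on a cycle. Take its first row from right to left using North-East corners, and then $(a,-1)$ using its North-West corner. This gives (i).

\emph{Ears: finding a gap.}
Since $(a,0)$ is not loose, $K-P$ has two components $X\ni u$ and $Y\ni v$. Call a vertex \emph{private} if only $P$ marks it. The vertices $\NE(p)$, $p\in P$, are private, as are both endpoints of a side shared by two modules of $P$. Every private vertex is of the form $\NE(p)$ or $\SW(p)$.

No private vertex $\SW(p)$ lies on the unbounded face of $\Gamma(K)$. Otherwise we could join it to $\NE(p)$ through that face, inside $\gamma$, and close the curve along the diagonal of $p$. The new curve would enclose a neighbor of $p$ but not $z$, contradicting minimality.

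The boundary walk of that face passes through $\NE(u),\NE(p_1),\dots,\NE(p_\ell),\NE(v)$. It therefore returns through vertices marked by $X\cup Y$, and it contains an edge $e$ with one endpoint marked by $X$ and the other by $Y$. There are two cases.

\emph{Case A: some modules of $X$ and $Y$ are at $L_1$ distance two.}
They have a hidden common neighbor $h$. This is clear if they are in the same row or column. If they are diagonal, a closed curve as in the hook case separates their two common neighbors. Let $B'=B+h$.

\emph{Case B: there is no such pair.}
Then no vertex is marked by both $X$ and $Y$. Choose local coordinates in which $e$ joins $(\frac12,\frac12)$ to $(\frac32,\frac12)$, the modules $g=(0,0)$ and $g'=(2,1)$ lie in different components, and $s=(1,1)$ lies in the unbounded face. The cell $h=(1,0)$ is not in $X\cup Y$. It is not in $P$ either, since a side between a module of $P$ and an empty cell has a private endpoint. Thus $e$ is not a side of a module, so it lies on a cycle of $\Gamma(K)$, and $h$ is hidden. Fill $h$, put $s$ using its open corner $\omega=(\frac12,\frac32)$, and let $B'=B+h+s$.

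We claim that all open vertices other than $\omega$ stay open. First, $(2,0)$ is empty:
\begin{itemize}
\item It is not in $X\cup Y$, as we are not in Case A.
\item It is not in $B\setminus K$, as it shares a side with $h$, which lies inside $\gamma$.
\item If it were in $P$, then $g'$ would be $u$ or $v$. The further neighbor of $g'$ required by Definition~\ref{def:ear} would be $(3,1)$, which places $g$ in the shadow of $P$.
\end{itemize}
Hence $(2,2)\in B$, as otherwise $g'$ would be a loose leaf of $B$. Five of the eight vertices around $\omega$ are thus marked, and the other three are corners of the single cell $(0,2)$. Any sequence of free vertices through $\omega$ can skip it, which proves the claim.

Return to the coordinates of the ear. In Case B we have $\ell\ge4$, because for $\ell=3$ the South neighbor of $u$ is diagonal to the West neighbor of $v$. If $\ell=4$, then up to symmetry $P=\{(1,0),(2,0),(3,0),(3,-1)\}$ and $(2,-2)\in B$. All corners of $h'=(2,-1)$ are marked, and we can take $(3,0)$ and $(3,-1)$ from $B+h'$.

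\emph{Ears: taking $P$.}
It remains to take all of $P$ from $B'$, which gives (i) in Case A and (ii) in Case B. Note that $B'-P$ is connected. Each added cell has at least three corners marked by $X\cup Y$. So it has at most one private corner, and it is not in the shadow of $P$. In particular, $\NE(p)$ is still open as soon as it is free.

We proceed row by row from the top. Take the first row from right to left using North-East corners. Let $f$ be the leftmost module of a later row. If its West neighbor is an added cell, take that row in the same way. Otherwise take it from left to right using North-West corners. Only the corner of $f$ needs checking. The cell $f+(-1,1)$ has either been vacated, or it lies West of a one-module row, has two private corners, and is therefore empty. So the North-West corner of $f$ becomes free. It is open because the vacated cell above $f$ has an open corner.
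\end{proof}

\begin{lemma}\label{lem:two}
Two musketeers can be added to any configuration $C$ so that $O(1)$ puts and takes yield at least five spares or reduce the body to one module.
\end{lemma}

\begin{proof}
We first let ourselves insert musketeers into hidden cells during the process. We stop as soon as the goal is reached, and any musketeer not inserted starts as a spare.

Take loose modules while there are any, and apply Lemma~\ref{lem:hidden}. If (ii) holds with $\ell\ge5$, insert one musketeer at $h$ and use the other for the put. This yields five spares. Otherwise one insertion, at $h$ or $h'$, yields two spares by takes alone. Again take loose modules while there are any, apply the lemma, and insert the second musketeer at the new $h$. We reach $2+3$ spares in case (i), and $2-1+4$ in case (ii).

Each insertion can be made at the very start. Suppose that takes lead from $B_0$ through $B_1,B_2,\dots$ to $B_t$, and that $h$ is hidden for $B_t$ and adjacent to it. Every cell that was taken has a corner that is open for $B_t$, so $h\notin B_0$. Thus $h$ is hidden for every $B_i$ and adjacent to it, and all the takes remain valid with $h$ present. No put precedes an insertion, so we can apply this to the first insertion and then to the second.
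\end{proof}

\subsubsection{Building a bridge}

A \emph{box} is an empty $3\times3$ square of cells. It is \emph{accessible} if it can be reached from a fixed distant box through boxes, by unit horizontal and vertical steps. The four inner vertices of an accessible box are open. The center of a moving box cannot cross a segment joining two modules at $L_\infty$ distance at most three.

\begin{lemma}\label{lem:boxes}
Two overlapping accessible boxes are joined by a sequence of boxes that is monotone in both coordinates.
\end{lemma}

\begin{proof}
Up to symmetry and trivial cases, their centers are $f=(0,0)$ and $f'\in\{1,2\}^2$. A module in the bounding rectangle of the two boxes lies in its uncovered North-West or South-East corner. Among the centers between $f$ and $f'$, the former modules exclude a set closed under North and West steps. The latter exclude a set closed under South and East steps.

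The monotone path hugging the first set works unless the two sets come within $L_\infty$ distance one. In that case two modules, one from each corner, are within distance three. The segment between them and a path in $B$ form a closed curve that no box center can cross. The segment $ff'$ crosses this curve exactly once, so one of the boxes is inaccessible, a contradiction.
\end{proof}

Let $P$ be an ear of $B$ whose modules are cut vertices. Let $Q$ consist of its first two rows, and let $Q'=\{(1,-1),\dots,(a-1,-1)\}$, a set of empty cells. Let $X\ni u$ and $Y$ now be the components of $B-Q$.

\begin{lemma}\label{lem:bridge}
Suppose that no accessible box contains a cell immediately below a module of $Q$. Then at most five puts, valid for the body $B\cup Q'$ and outside the shadow of $Q$, form a path from $X$ to $Y$. Each is adjacent to $X\cup Y$ or to an earlier one.
\end{lemma}

\begin{proof}
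\emph{Finding the site.}
The center cells of accessible boxes form a connected set. Its complement is connected too, since the cells within $L_\infty$ distance one of $B$ are. So its boundary is a simple closed curve. Each unit edge of this curve corresponds to a side of a box with at least one module along it. Call these modules its \emph{contacts}. Consecutive edges belong to the same box, or have the same single contact, or are parallel sides of adjacent boxes.

By hypothesis, boxes touch $Q$ only from the North or East. The edges with all contacts in $Q$ form one arc, traced by a box sliding along $Q$ within its shadow. The edge before this arc has contact $u$ or $(0,1)$, in $X$. The edge after it has contact $(b,-2)$ or $(b+1,-2)$, in $Y$. Following the rest of the curve, we find one of two sites:
\begin{enumerate}
\item an accessible box adjacent to both $X$ and $Y$; or, if there is no such box,
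\item a $3\times4$ rectangle formed by two accessible boxes, with contacts in $X$ and $Y$ at the two ends of a long side.
\end{enumerate}
In site 2 the two cells between the contacts are not in $X\cup Y$. They are not in $Q$, or one contact would be in the shadow of $Q$. They are not in $Q'$, since the first module North of a cell of $Q'$, and the first module East of it, belong to $Q$. No accessible box meets $Q'$, so we may treat $Q'$ as filled.

\emph{Building the bridge.}
For site 1, let $S$ be such a box with the fewest steps from the distant box. For site 2, let $S$ be the farther of the two boxes. Fix a shortest sequence leading to $S$, which for site 2 passes through the other box. Choose local coordinates in which $S=\{0,1,2\}^2$ and the last step goes South, and write $ij$ for the cell $(i,j)$.

The North-West inner vertices of the earlier boxes form a path to $(\frac12,\frac52)$. By Lemma~\ref{lem:boxes}, every earlier box overlapping $S$ has its center in row $2$ or higher. So puts in rows $0$ and $1$ of $S$ leave this path free, and $(\frac12,\frac52)$ stays open.

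For site 1, choose cells $t,t'$ of $S$, one adjacent to $X$ and the other to $Y$. The previous box is not adjacent to both components, so we may take $t$ in row $0$. The cell $t'$ is in row $0$ or a side column. If $t$ and $t'$ are equal or adjacent, put them, a corner cell of $S$ first. Up to reflection, the other cases are as follows.
\[
\begin{array}{c|c|l}
t&t'&\text{puts, in order}\\ \hline
00&02&00,\ 01,\ 02\\
00\text{ or }10&21&00\text{ (if it is $t$)},\ 10,\ 21,\ 11\\
00\text{ or }10&22&00\text{ (if it is $t$)},\ 10,\ 11,\ 22,\ 12\\
00&20&00,\ 10,\ 20,\quad\text{if $30$ and $31$ are empty}\\
00&20&00,\ 20,\ 01,\ 11,\ 21,\quad\text{if neither line 4 nor its mirror image applies}
\end{array}
\]
Each put has a corner joined to $(\frac12,\frac52)$ by free vertices of $S$. Two lines need comment. In line 3, the cell $32$ is a module, so no box is centered at $22$ or $32$, and putting $22$ leaves our path free. In line 5, we may assume that no module of $X\cup Y$ lies beside rows $1$ and $2$, since it would provide an earlier case. The set $Q\cup Q'$ cannot touch two opposite sides of a box. So by symmetry $31$ and $32$ are empty, and the last put can use its North-East corner.

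For site 2, the contacts are $(-1,0)$ and $(-1,3)$ up to reflection. Put $(-1,2)$, which lies in no box, and then $00,01,02$.

\emph{Avoiding the shadow.}
The first put of site 2 has a module of $X\cup Y$ on either side of it in a line, so it is outside the shadow of $Q$. For the other puts, return to the coordinates of the ear. Let $R$ be the box or rectangle of the site. For site 2, let $t,t'$ be the end cells of its long side.

Suppose that $R$ meets the shadow. Since it avoids $Q$, it lies in $y\ge1$ or in $x\ge a+1$. It is not contained in the shadow, since it would have to meet column $1$ to touch $X$ and row $-1$ to touch $Y$. So it extends into column $0$ above the run of modules starting at $u$, or into row $-2$ beyond the run starting at $(b,-2)$. Its cells in the shadow then have no neighbor in $X\cup Y$, and its other cells form a rectangle $R_0$ containing $t$ and $t'$.

Except in line 5, the puts lie in the bounding rectangle of $t$ and $t'$, hence in $R_0$. Line 5 could leave $R_0$ only if $R_0$ lay entirely in column $0$ or row $-2$. But then the two cells required by line 4 are empty at its North or East end, so line 5 is not used.
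\end{proof}

\subsubsection{Gaining a module}

We use two operations on an ear. To \emph{lower} it, take the first row from right to left using North-East corners, take the second from left to right using North-West corners, and put $(1,-1),\dots,(b,-1)$ using North-East corners. Each of these corners has a free vertical ray above it. So lowering is valid whenever the body stays connected without $Q$, the cells of $Q'$ are empty, and the shadow of $Q$ contains only $Q$. It makes $b+1$ takes and $b$ puts.

To \emph{flip} one of the first two rows, provided it has at least two modules, replace its right end $p$ by $p+(-1,-1)$. Long rows can be flipped locally.

\begin{lemma}\label{lem:flip}
Suppose that $(-3,0),\dots,(0,0)$ and $(0,-1)$ are modules, and that $(1,0)$, $(-2,-1)$, $(-1,-1)$ and $\{-3,\dots,1\}\times\{1,2\}$ are empty. If the robot is connected without $(-2,0),(-1,0),(0,0)$, then $O(1)$ moves replace $(0,0)$ by $(-1,-1)$.
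\end{lemma}

\begin{proof}
Perform the following seven sequences of quarter-turns.
\[
\begin{array}{ll}
1.\ (0,0)\to(0,1)\to(-1,1)\to(-2,1)\quad&5.\ (0,1)\to(-1,1)\to(-1,0)\to(-1,-1)\\
2.\ (-1,0)\to(0,0)&6.\ (-3,1)\to(-2,1)\to(-2,0)\\
3.\ (-2,1)\to(-1,1)\to(0,1)&7.\ (0,0)\to(-1,0)\\
4.\ (-2,0)\to(-2,1)\to(-3,1)&
\end{array}
\]
While one of the three modules moves, the other two stay connected to $(-3,0)$ or $(0,-1)$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $2\le|B|=O(n)$, and suppose that the extreme modules of $B$ fit in a square of side $O(D)$, where $D\le n$. Let there be $r=O(1)$ spares.
\begin{enumerate}
\item[(a)] If $r\ge5$, we can gain a spare in $O(nD)$ moves, extending the bounding box by $O(1)$.
\item[(b)] If $r\ge14$, we can gain a spare in $O(n)$ moves. Only extreme modules of $B$ are removed. The new modules lie in the bounding box of $B$, and none is left of all its extreme modules.
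\end{enumerate}
\end{lemma}

\begin{proof}
If an extreme module is loose, take it. If there is a hook, put $p_\ell+(1,0)$, closing a cycle, and take $(a,0)$ and $(a-1,0)$. Otherwise Lemma~\ref{lem:ear} gives an ear $P$. Its modules are cut vertices because $(a,0)$ is not loose.

Consider the effect of a flip. Suppose the new module has a third neighbor. If that neighbor is in the component of $u$ in $B-P$, the right end of the first row is now loose. If it is in the component of $v$, the right end of the row containing the new module is loose. Either way we take it and are done. Without a third neighbor we again have an ear of cut vertices, and $a+b$ has decreased.

For (a), repeat the following until a spare is gained.

\emph{Case 1: an accessible box contains a cell immediately below a module of $Q$.}
Let $(c,y)$ be the right end of that module's row. Slide the box East as far as possible, and let $j\le c-1$ be its right column. If $(c-1,y-1)$ has an open corner, flip the row by one put and one take.

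Otherwise $j\le c-2$, and the box is stopped by a module $\beta\notin P$ at $(j+1,y-2)$ or, failing that, at $(j+1,y-3)$. This module is in the component of $v$. If it were not, the segment from $(j+1,y)$ to $\beta$, a path from $\beta$ to $u$, and part of $P$ would separate the box from the boxes in the shadow of $P$.

Put $(j+1,y-2)$ if it is empty, using its North-West corner. This cell lies in no box. Then put $(j,y-1)$ and $(j,y-2)$ using their South-West corners. These are open because $(j,y-1)$ now lies in no other box, and our box shares its South-West inner vertex with its predecessor, which is to the West or South.

We can now take $(c,y),\dots,(j+1,y)$ and then $(c,y-1)$. If $j\le c-3$, this offers four takes for at most three puts. If $j=c-2$, then $(j+1,y-2)$ was already occupied, since $(c-1,y-1)$ was hidden, and we have three takes for two puts. Stop when one spare is gained.

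\emph{Case 2: there is no such box.}
Build the bridge of Lemma~\ref{lem:bridge}. If $|Q|>40$, start lowering the ear and stop when one spare is gained, leaving the bridge in place. Otherwise lower the ear completely. Apart from the bridge, the new body is a connected subset of $B\cup Q'$ containing $X\cup Y$. So we can take the bridge back in reverse order.

Only flips cause repetition, and there are $O(D)$ of them. With Lemma~\ref{lem:travel}, this proves (a).

For (b), we first flip the first row, and then the second, until each has at most $20$ modules or a spare is gained. Let $(0,0)$ be the right end of a longer row. Stack $14$ spares on $(-8,0)$. From this stack, fill $(1,-1)$ and $(2,-1)$ if they are empty, and then
\[(2,0),(2,1),(2,2),\quad(-4,1),(-4,2),(-4,3),\quad(-3,3),(-2,3),\dots,(2,3).\]
Each spare rolls over the part already built, within the shadow of $P$, in $O(1)$ moves. This arch provides the connectivity required by Lemma~\ref{lem:flip}. Flip the row, dismantle the arch in reverse order, and shift the stack one column West by way of column $-12$.

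Each flip thus costs $O(1)$ moves, and bringing and returning the spares costs $O(n)$ per row. Afterwards $|Q|\le40$, so the procedure for (a) makes $O(1)$ puts and takes, and leaves no bridge in Case~2. Every module that remains added lies in the bounding box of $B$ and not left of $p_1$.
\end{proof}

\subsubsection{Shrinking a frame}

A \emph{pile} of width $w$ is an initial part of the sequence of cells that lists the rows $y=-1,-2,\dots$ in turn, each from $x=0$ to $x=w-1$.

\begin{lemma}\label{lem:frame}
Suppose that the body consists of a pile and a subset of $\{0,\dots,w-1\}^2$ containing all boundary cells of this square. Let there be $O(1)$ spares and $N=O(w^2)$ modules in all. Then $O(Nw+w^2)$ moves bring every module except the one at the origin into the pile.
\end{lemma}

\begin{proof}
Keep the spares West of the origin. We maintain a set $\Lambda$ that is closed downwards in the nonnegative quadrant, initially the whole square. Its \emph{rim} consists of the cells $p\in\Lambda$ with $p+(1,1)\notin\Lambda$. This is a path with East and South steps from one axis to the other. The \emph{border} consists of the rim and the cells of $\Lambda$ on the axes. The invariant is that the part $B_0$ of the body outside the pile lies in $\Lambda$ and contains its border. While $|\Lambda|>1$, do the following.

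If a maximal module $p$ of $B_0$ is not a bend, take it and delete it from $\Lambda$. Either $p$ is on an axis, or $p+(-1,-1)$, the only possible new border cell, is occupied.

Otherwise every extreme module of $B_0$ lies on the rim and has at least two neighbors on the border. So Lemma~\ref{lem:ear} gives an ear. It lies on the rim and off the axes, so $B_0-Q$ is connected through the axes. If one of its first two rows has more than four modules, flip that row by Lemma~\ref{lem:flip}. If not, lower the ear. Deleting the vacated cells from $\Lambda$ preserves the invariant.

There are at most $w^2$ flips, each costing $O(1)$ moves. Every other step makes $O(1)$ puts and takes and gains a spare, which we put in the pile using the South-East corner of the next cell. Each module travels along the outside of $\Lambda$ and the pile. While an ear is being lowered, it travels on the side of the opening at which it is attached. These routes have length $O(w)$. Finally put the remaining spares in the pile.
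\end{proof}

\subsection{The complete algorithm}

Let $N$ be the number of modules, including musketeers. Let $w=D+c_0$ for a sufficiently large absolute constant $c_0$.

\begin{enumerate}
\item Obtain five spares by Lemma~\ref{lem:two}, or start with five external musketeers.
\item Apply Lemma~\ref{lem:gain}(a) until there are $15$ spares. Let $R$ be the bounding box of the body. From now on keep $14$ spares, and count the others as a horizontal \emph{tail} of the body, leaving $R$ to the West.
\item Grow the tail. If all modules are in its row, take the rightmost one. Otherwise apply Lemma~\ref{lem:gain}(b), reflected vertically if necessary so that some module is above that row. If $N\le6w$, continue until the robot is a horizontal strip, and stop. If $N>6w$, continue until the tail has $5w$ modules.
\item Use modules from the tip of the tail to build the boundary of a $w\times w$ square around $R$. Start where it crosses the tail, proceed both ways, and finish at the North-East corner. Move the part of the tail left outside the square to a pile beneath it.
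\item Apply Lemma~\ref{lem:frame}.
\end{enumerate}
If the body becomes a single module in step 1 or 2, then $N\le6w$ and the robot is already a horizontal strip, so we stop.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be facet-connected configurations of $n$ squares, each fitting in a $D\times D$ square. Then $C$ can be reconfigured into $C'$ with two musketeers in $O(nD)$ monkey moves. The same bound holds with five external musketeers. The number of moves is worst-case optimal, and four external musketeers do not always suffice.
\end{theorem}

\begin{proof}
We may assume that $D\le n$, and we have $n\le D^2$. Step 1 takes $O(n)$ moves. Step 2 takes $O(nD)$ moves and extends the bounding box by $O(1)$, so the frame fits around $R$ if $c_0$ is large enough.

Whenever step 3 applies Lemma~\ref{lem:gain}(b), no tail module is extreme. So the tail is preserved and the rest of the body stays in $R$. There are $O(D)$ gains, each costing $O(n)$ moves. Step 4 makes $O(D)$ puts and takes, and each put has an open corner on the outer side of the frame or pile. Step 5 takes $O(nD)$ moves.

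The result is a strip if $N\le6w$, and a pile with one module on top otherwise. It depends only on $N$ and $w$. We therefore run the algorithm on $C$ and then reverse its run on $C'$. The lower bounds are Propositions~\ref{prop:moves} and~\ref{prop:four}.
\end{proof}

\section{Conclusion and open problems}

Under monkey moves, exactly five musketeers are needed if they start outside the robot, and either one or two are needed if they can be placed freely. With five and two respectively, the worst-case number of moves is $\Theta(nD)$.

The main question left open is whether one freely placed musketeer suffices. Case~B of Lemma~\ref{lem:hidden} is one obstacle: the two sides of an ear may be at distance three, so that no single cell joins them. It would also be interesting to find the exact numbers of musketeers for the two weaker sets of moves defined in~\cite{musk}.

\end{document}
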